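\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title{Theta functions and matrix-valued orthogonal polynomials for the Aztec diamond: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuijlaars and Piorkowski expressed the matrix-valued orthogonal polynomials of the $2\times2$-periodic Aztec diamond through Jacobi theta functions. We give a short, self-contained proof of their formulas. The analysis of jumps, determinants and removable singularities is replaced by one expansion of scalar functions on the spectral curve. The argument applies without case distinctions to all positive weights for which this curve has genus one, and it also shows that the polynomials are unique.
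\end{abstract}

\section{Introduction}

\subsection{Motivation}

Domino correlations in a doubly periodic Aztec diamond are given by double contour integrals. The integrand can be built from matrix-valued orthogonal polynomials (MVOPs), following Duits and Kuijlaars \cite{DK21}, or from a Wiener--Hopf factorization, following Berggren and Duits \cite{BD19}. Kuijlaars and Piorkowski \cite{KP25} showed how to pass between the two descriptions. Their main result \cite[Theorem 2.6]{KP25} is a closed formula for the MVOPs when both periods are two and the spectral curve is elliptic. It is restated as Theorem~\ref{thm:main} below.

Several related problems have been solved on the spectral curve. Borodin and Duits \cite{BD23} turned the iterative computation of the Wiener--Hopf factors of a biased $2\times2$ model into a linear flow on an elliptic curve. Berggren and Borodin \cite{BB23} treated arbitrary periods by following the eigenvectors through this iteration, with the help of the spectral theory of dimer models. Boutillier and de Tili\`ere \cite{BdT24} gave a theta function formula for the inverse Kasteleyn matrix with Fock's weights. For a free-fermion chain, Jordan, Gangardt and Abanov \cite{JGA26} assemble Wiener--Hopf factors from theta functions and spectral projectors, and then remove an auxiliary pole by a rational correction.

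The only proof of Theorem~\ref{thm:main} known to us is the original one, which works with matrices in a cut plane. After nine preparatory lemmas, one multiplies jump matrices, removes five possible singularities, expands at infinity, and computes a determinant to see that the leading coefficient is invertible. The steps depend on the sheets on which certain points lie. They are carried out under additional genericity assumptions, and the other cases are left to an adaptation or a limiting argument.

Our proof uses scalar functions on the torus. Three such functions, namely the coordinate $z$, a theta quotient $g$, and the product of $g$ with the eigenvalue $\lambda$, have exactly the same poles. As a result, multiplication by $g^N$ or by $(\lambda g)^N$ is represented in suitable bases by a matrix polynomial of degree $N$ in $z$. This gives polynomiality, degree, the shape of the leading coefficient and orthogonality together, for both the left and the right MVOP.

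The formulas, and the idea of obtaining orthogonality by cancelling the poles of $\lambda$ against the zeros of $g$, are from \cite{KP25}. Bases with growing poles at two points are a classical device in the theory of difference operators, see Krichever \cite{Kr78} and van Moerbeke and Mumford \cite{vMM79}. Charlier \cite{Ch20} and Bertola \cite{Be21} related MVOPs to scalar objects on a Riemann surface. In particular, \cite{Be21} expands sections of a line bundle with coefficients that are polynomial in $z$, and our Lemma~\ref{lem:basis} is an explicit genus one version of that principle. Our contribution is to reduce the whole theorem to this lemma and to verify its hypotheses directly for all weights. We use no result from the papers cited above. We only need textbook facts on the Abel map, on elliptic functions and on the Jacobi theta function \cite{Akh}.

\subsection{The weighted Aztec diamond}

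The $2\times2$-periodic model has twelve edge weights $\alpha_{ji},\beta_{ji},\gamma_{ji}>0$, $i,j\in\{1,2\}$. See \cite{BB23,KP25} for their position on the graph. They enter this paper only through the matrices
\begin{equation}\label{eq:phi}
\phi_{2i-1}(z)=\begin{pmatrix}\gamma_{1i}&\alpha_{2i}z^{-1}\\ \alpha_{1i}&\gamma_{2i}\end{pmatrix},\qquad
\phi_{2i}(z)=\frac{1}{1-\beta_i^vz^{-1}}\begin{pmatrix}1&\beta_{2i}z^{-1}\\ \beta_{1i}&1\end{pmatrix},
\end{equation}
where $i=1,2$ and $\beta_i^v=\beta_{1i}\beta_{2i}$. The diamond of size $2N$ has the weight matrix
\[
W=\Phi^N,\qquad \Phi=\phi_1\phi_2\phi_3\phi_4 .
\]
Let $\Gamma$ be a simple closed contour around all poles of $W$. The left and right MVOPs are monic $2\times2$ matrix polynomials $P_N$ and $\widehat P_N$ of degree $N$ with
\begin{equation}\label{eq:orth}
\oint_\Gamma P_N(z)W(z)z^j\,dz=0,\qquad \oint_\Gamma W(z)\widehat P_N(z)z^j\,dz=0,\qquad 0\le j<N.
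\end{equation}

\subsection{Overview of the rest of the paper}

\begin{itemize}
\item Section~\ref{sec:results} gives the definitions and states two propositions and the theorem.
\item Section~\ref{sec:props} proves the propositions. The central step is Lemma~\ref{lem:basis}.
\item Section~\ref{sec:thm} deduces the theorem.
\end{itemize}

\section{Statement of results}\label{sec:results}

\subsection{The spectral curve}

Put $q(z)=(z-\beta_1^v)(z-\beta_2^v)$ and $\Psi=q\Phi$. By \eqref{eq:phi} we have $\Psi=M_1M_2$ with
\begin{equation}\label{eq:M}
M_i=\begin{pmatrix}a_i(z)&b_i\\ c_iz&d_i(z)\end{pmatrix}
:=\begin{pmatrix}\gamma_{1i}z+\alpha_{2i}\beta_{1i}&\alpha_{2i}+\gamma_{1i}\beta_{2i}\\
(\alpha_{1i}+\gamma_{2i}\beta_{1i})z&\gamma_{2i}z+\alpha_{1i}\beta_{2i}\end{pmatrix},
\end{equation}
and
\begin{equation}\label{eq:detM}
\det M_i=(\gamma_{1i}\gamma_{2i}z-\alpha_{1i}\alpha_{2i})(z-\beta_i^v).
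\end{equation}
Thus $\Psi_{11}$ and $\Psi_{22}$ are quadratic polynomials, $\Psi_{12}$ and $\Psi_{21}/z$ are linear, and all four have positive coefficients. Let $x^*<0$ be the zero of $\Psi_{12}$ and $x^{**}<0$ the zero of $\Psi_{21}/z$. The matrix $\Phi(\infty)$ is lower triangular, and its other three entries are positive. The discriminant of $\Psi$ is
\begin{equation}\label{eq:Delta}
\Delta=(\Tr\Psi)^2-4\det\Psi=(\Psi_{11}-\Psi_{22})^2+4\Psi_{12}\Psi_{21}.
\end{equation}
It is positive for $z>0$.

\begin{proposition}\label{prop:real}
The polynomial $\Delta$ has degree three or four. Its zeros are real and can be labelled so that
\[
-\infty\le x_3<x_2\le x_1<x_0\le0,
\]
where $x_3=-\infty$ if the degree is three. Moreover, $x^*,x^{**}\in[x_2,x_1]$.
\end{proposition}

These facts are known, see \cite{B21,KO06,KP25}. An elementary proof is in Section~\ref{sec:real}.

From now on we assume $x_2<x_1$. The compact Riemann surface $\mathcal R$ of $y^2=\Delta(z)$ then has genus one. Its two sheets are joined along $[x_3,x_2]\cup[x_1,x_0]$, and the first sheet is the one with $y>0$ for $z>0$. We write $z^{(j)}$ for the point over $z$ on sheet $j$. The meromorphic function
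\begin{equation}\label{eq:lambda}
\lambda=\frac{\Tr\Psi+y}{2q}
\end{equation}
gives the eigenvalues $\lambda_j(z)=\lambda(z^{(j)})$ of $\Phi(z)$.

For $i=1,2$ let $p_i$ be the point over $\beta_i^v$ on the first sheet. Since $\Phi$ is triangular at $x^*$, $x^{**}$ and $\infty$, the surface also contains the points with $(z,\lambda)$-coordinates
\[
p^*=(x^*,\Phi_{22}(x^*)),\quad p^{**}=(x^{**},\Phi_{11}(x^{**})),\quad p_{\infty,j}=(\infty,\Phi_{jj}(\infty)),\quad j=1,2.
\]
By \eqref{eq:Delta}, $p_{\infty,1}=p_{\infty,2}$ exactly when $\Delta$ is cubic. In every case, the pole divisor of $z$ is
\[
D_\infty=p_{\infty,1}+p_{\infty,2}.
\]

Let $p_0$ be the point over $x_0$. The Abel map
\[
\mathcal A(p)=\frac1L\int_{p_0}^p\frac{dz}{y},\qquad L=2\int_{x_2}^{x_1}\frac{dx}{\sqrt{\Delta(x)}},
\]
identifies $\mathcal R$ with a torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, where $\tau\in i\mathbb R_{>0}$. The \emph{bounded oval}, which consists of the points over $[x_2,x_1]$, corresponds to the line $\mathbb R+\tau/2$. It contains $p^*$ and $p^{**}$ by Proposition~\ref{prop:real}.

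We fix representatives in $\mathbb C$ as follows. For $z$ in $\Omega=\mathbb C\setminus[x_3,x_0]$, we compute $\mathcal A(z^{(j)})$ along a path on sheet $j$ that stays over $\Omega$ after leaving $p_0$. Integration along $[x_0,+\infty]$ gives real numbers $u_i=\mathcal A(p_i)$ and $u_{\infty,j}=\mathcal A(p_{\infty,j})$ with $u_{\infty,1}+u_{\infty,2}=0$. (If $p_{\infty,1}=p_{\infty,2}$, use one sheet for each.) Finally, $u^*$ and $u^{**}$ are any representatives of $\mathcal A(p^*)$ and $\mathcal A(p^{**})$.

\subsection{Matrix-valued functions $E$, $G$ and $E_\omega$}

We say that a meromorphic function $f$ on $\mathbb C$ has \emph{type} $\omega\in\mathbb R$ if
\[
f(u+1)=f(u),\qquad f(u+\tau)=e^{2\pi i\omega}f(u).
\]
Types add under multiplication, and the functions of type $0$ are the meromorphic functions on $\mathcal R$. The zeros and poles of a nonzero function of any type define a divisor $\dv f$ on $\mathcal R$. For $z\in\Omega$ we abbreviate $f(\mathcal A(z^{(j)}))$ to $f(z^{(j)})$.

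Let $\vartheta(u)=\sum_{n\in\mathbb Z}e^{\pi in^2\tau+2\pi inu}$ be the Jacobi theta function, and put $\theta(u)=\vartheta(u-\frac{1+\tau}2)$. The entire function $\theta$ has simple zeros at the lattice points and no others. It satisfies $\theta(u+1)=\theta(u)$ and $\theta(u+\tau)=-e^{-2\pi iu}\theta(u)$. Hence, for $\omega\in\mathbb R$, the functions
\[
\psi^*_\omega(u)=\frac{\theta(u-u^*-\omega)}{\theta(u-u^*)},\qquad
\psi^{**}_\omega(u)=\frac{\theta(u-u^{**}-\omega)}{\theta(u-u^{**})}
\]
have type $\omega$. Likewise,
\begin{equation}\label{eq:g}
g(u)=\frac{\theta(u-u_1)\,\theta(u-u_2)}{\theta(u-u_{\infty,1})\,\theta(u-u_{\infty,2})}
\end{equation}
has type $\omega_0:=u_1+u_2$ and divisor $p_1+p_2-D_\infty$.

\begin{definition}\label{def:matrices}
For $z\in\Omega$ and $\omega\in\mathbb R$, let $G(z)=\diag\big(g(z^{(1)}),g(z^{(2)})\big)$ and
\begin{align*}
E(z)&=q(z)\begin{pmatrix}\Phi_{12}(z)&\Phi_{12}(z)\\ \lambda_1(z)-\Phi_{11}(z)&\lambda_2(z)-\Phi_{11}(z)\end{pmatrix},\\[4pt]
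E_\omega(z)&=\begin{pmatrix}E_{11}(z)\,\psi^*_\omega(z^{(1)})&E_{12}(z)\,\psi^*_\omega(z^{(2)})\\
E_{21}(z)\,\psi^{**}_\omega(z^{(1)})&E_{22}(z)\,\psi^{**}_\omega(z^{(2)})\end{pmatrix}.
\end{align*}
In particular $E_0=E$.
\end{definition}

\begin{remark}
These are the matrices of \cite[Section 4.1]{KP25}, where $u^*$ and $u^{**}$ are taken to be boundary values of $\mathcal A$ from the upper half plane. In the arXiv version of that section, some formulas have the two subscripts of the weights interchanged. One example is the scalar prefactor of $E$, which cancels in \eqref{eq:main} below. We follow \eqref{eq:phi} throughout and specify the special points by their defining properties.
\end{remark}

\subsection{MVOPs from theta functions}

The next statement produces all the polynomials that we need.

\begin{proposition}\label{prop:poly}
Let $\omega\in\mathbb R$.
\begin{enumerate}
\item[\rm(a)] $E_\omega(z)$ is invertible for every $z\in\Omega$.
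\item[\rm(b)] Let $h$ have type $\nu\in\mathbb R$ and pole divisor $D_\infty$, and put $H(z)=\diag\big(h(z^{(1)}),h(z^{(2)})\big)$. Then, for every $N\ge1$,
\[
E_\omega H^NE_{\omega+N\nu}^{-1}
\]
is a matrix polynomial of degree $N$ whose leading coefficient is lower triangular and invertible.
\end{enumerate}
\end{proposition}

The choices $h=g$ and $h=\lambda g$ lead to the theorem of Kuijlaars and Piorkowski.

\begin{theorem}\label{thm:main}
Suppose that $x_2<x_1$, and let $N\ge1$. The MVOPs in \eqref{eq:orth} exist and are unique. There are invertible lower triangular constant matrices $C_N$ and $\widehat C_N$ such that, on $\Omega$,
\begin{equation}\label{eq:main}
P_N=C_NE_{-N\omega_0}G^NE^{-1},\qquad \widehat P_N=EG^NE_{N\omega_0}^{-1}\widehat C_N.
\end{equation}
\end{theorem}

\begin{remark}
The proof makes no assumption on the positive weights beyond $x_2<x_1$. It applies as written when $x_3=-\infty$, $x_0=0$, $x^*=x^{**}$ or $\beta_1^v=\beta_2^v$, when $x^*$ or $x^{**}$ is a branch point, and when $\Phi$ and $\Phi^{-1}$ share a pole.
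\end{remark}

\section{Proofs of Propositions \ref{prop:real} and \ref{prop:poly}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:real}}\label{sec:real}

\begin{proof}
By \eqref{eq:detM}, both $\det M_2$ and $\det\Psi$ are positive on $(-\infty,0]$. From \eqref{eq:M} we get
\[
b_2\Psi_{11}-a_2\Psi_{12}=-b_1\det M_2,
\]
so $\Psi_{11}(x^*)<0$. Since $\Psi_{11}(x^*)\Psi_{22}(x^*)=\det\Psi(x^*)>0$, it follows that $\Tr\Psi(x^*)<0$. The quadratic $\Tr\Psi$ has positive coefficients, so it has zeros $t_1<x^*<t_0<0$. The two expressions in \eqref{eq:Delta} now give
\[
\Delta(t_1)<0,\qquad \Delta(x^*)\ge0,\qquad \Delta(t_0)<0,\qquad \Delta(0)\ge0.
\]
Counting multiplicities, $\Delta$ therefore has three zeros with
\[
t_1<x_2\le x^*\le x_1<t_0<x_0\le0.
\]
If $\Delta$ is not cubic, then it is quartic with leading coefficient $(\Phi_{11}(\infty)-\Phi_{22}(\infty))^2>0$, and its fourth zero satisfies $x_3<t_1$.

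The product $\Psi_{12}\Psi_{21}$ is a positive multiple of $z(z-x^*)(z-x^{**})$. Hence $\Delta\ge0$ on the segment from $x^*$ to $x^{**}$. This segment cannot leave $[x_2,x_1]$, because $\Delta<0$ on $(x_3,x_2)\cup(x_1,x_0)$.
\end{proof}

\subsection{Auxiliary lemmas}

The characteristic equation $(\lambda-\Phi_{11})(\lambda-\Phi_{22})=\Phi_{12}\Phi_{21}$ gives two expressions for one meromorphic function on $\mathcal R$,
\begin{equation}\label{eq:m}
m=\frac{\lambda-\Phi_{11}}{\Phi_{12}}=\frac{\Phi_{21}}{\lambda-\Phi_{22}}.
\end{equation}
We introduce the column vector
\[
v_\omega=\begin{pmatrix}\psi^*_\omega\\ m\,\psi^{**}_\omega\end{pmatrix},
\]
whose entries have type $\omega$. Then \eqref{eq:m} says that $\Phi v_0=\lambda v_0$, and Definition~\ref{def:matrices} reads
\begin{equation}\label{eq:Ev}
E_\omega(z)=\Psi_{12}(z)\begin{pmatrix}v_\omega(z^{(1)})&v_\omega(z^{(2)})\end{pmatrix}.
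\end{equation}

\begin{lemma}\label{lem:poles}
The following hold.
\begin{enumerate}
\item[\rm(a)] The pole divisor of $\lambda$ is $p_1+p_2$.
\item[\rm(b)] The pole divisor of $m$ is $p^*+p_{\infty,2}$, and $m(p^{**})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Poles of $\lambda$ can only lie over poles of $\Phi$, hence over the zeros of $q$. At these positive values of $z$, the function $q\lambda_1=\frac12(\Tr\Psi+\sqrt\Delta)$ is analytic and positive. Also $\lambda_2=(\det\Psi/q)/(q\lambda_1)$ is analytic there, since $q$ divides $\det\Psi$ by \eqref{eq:detM}.

\medskip
(b) The matrix $\Phi$ is not scalar at $x^*$ or $x^{**}$, since by \eqref{eq:Delta} this would produce a multiple zero of $\Delta$. It is not scalar at $\infty$ either, since $\Phi_{21}(\infty)>0$. Over these values of $z$, the numerators and denominators in \eqref{eq:m} therefore do not all vanish. Both denominators vanish at $p^*$ and at $p_{\infty,2}$, so these points are poles of $m$. Both numerators vanish at $p^{**}$, so this point is a zero.

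It remains to show that $m$ has degree at most two. By \eqref{eq:m} and \eqref{eq:lambda},
\[
\Psi_{12}m^2+(\Psi_{11}-\Psi_{22})m-\Psi_{21}=0,\qquad y=\Psi_{11}-\Psi_{22}+2\Psi_{12}m.
\]
For a generic value of $m$, the first relation is a nontrivial equation of degree at most two in $z$, and the second determines $y$ from $z$. Thus this value is taken at no more than two points.
\end{proof}

For $k\ge0$ define the divisors
\[
D_{2k}=p^*-p_{\infty,1}+kD_\infty,\qquad D_{2k+1}=p^*+kD_\infty.
\]
Each is obtained from the previous one by adding a single point, alternately $p_{\infty,1}$ and $p_{\infty,2}$. Let $V_n(\omega)$ be the vector space consisting of $0$ and the functions $f$ of type $\omega$ with $\dv f\ge-D_n$. For $n\ge1$, we say that the elements of $V_n(\omega)\setminus V_{n-1}(\omega)$ have \emph{level} $n$.

If $h$ has type $\nu$ and pole divisor $D_\infty$, then
\begin{equation}\label{eq:shift}
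\text{multiplication by $h$ adds $\nu$ to the type and exactly $2$ to the level.}
\end{equation}
Indeed, $D_{n+2}=D_n+D_\infty$. Moreover, at the point $D_n-D_{n-1}=D_{n+2}-D_{n+1}$, the order of the pole of $h$ equals the multiplicity of that point in $D_\infty$.

\begin{lemma}\label{lem:basis}
Let $\omega\in\mathbb R$. Then $V_0(\omega)=\{0\}$, and the first $n$ terms of the sequence
\begin{equation}\label{eq:basis}
\psi^*_\omega,\quad m\psi^{**}_\omega,\quad z\psi^*_\omega,\quad zm\psi^{**}_\omega,\quad z^2\psi^*_\omega,\quad z^2m\psi^{**}_\omega,\quad\dots
\end{equation}
form a basis of $V_n(\omega)$.
\end{lemma}

\begin{proof}
The bounded oval contains $p^*$ and $p^{**}$ and is invariant under real translations. It therefore contains all zeros and poles of $\psi^*_\omega$ and $\psi^{**}_\omega$. In particular, both functions are finite and nonzero at $p_{\infty,1}$ and $p_{\infty,2}$.

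Let $f\in V_0(\omega)$. Then $f/\psi^*_\omega$ is an elliptic function with at most one simple pole, at $u^*+\omega$, so it is constant. It vanishes at $p_{\infty,1}$, and thus $f=0$.

The function $\psi^*_\omega$ has level $1$. By Lemma~\ref{lem:poles}(b), the zero of $m$ at $p^{**}$ cancels the only possible pole of $\psi^{**}_\omega$. So $\dv(m\psi^{**}_\omega)\ge-p^*-p_{\infty,2}=-D_2$, and the pole at $p_{\infty,2}$ is present. Hence $m\psi^{**}_\omega$ has level $2$. By \eqref{eq:shift} with $h=z$, the $n$th term of \eqref{eq:basis} has level $n$. The subspace $V_{n-1}(\omega)$ of $V_n(\omega)$ is defined by the vanishing of one Laurent coefficient, so its codimension is at most one. The lemma follows by induction on $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:poly}}

\begin{proof}
(a) Suppose that $cE_\omega(z_0)=0$ for a row vector $c$ and some $z_0\in\Omega$. We have $\Psi_{12}(z_0)\neq0$, because $x^*\notin\Omega$. By \eqref{eq:Ev}, the function $cv_\omega\in V_2(\omega)$ vanishes at both points over $z_0$. Therefore $cv_\omega/(z-z_0)$ lies in $V_0(\omega)=\{0\}$. The entries of $v_\omega$ are linearly independent by Lemma~\ref{lem:basis}, so $c=0$.

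\medskip
(b) By \eqref{eq:shift}, the two entries of $h^Nv_\omega$ have type $\omega+N\nu$ and levels $2N+1$ and $2N+2$. Expand them in the basis \eqref{eq:basis} for this type. The result is
\begin{equation}\label{eq:expand}
h^Nv_\omega=R(z)\,v_{\omega+N\nu},
\end{equation}
where $R$ is a matrix polynomial of degree at most $N$. The coefficient of $z^N$ in $R$ records the coefficients of the basis elements of levels $2N+1$ and $2N+2$. In view of the levels of the two entries, it has the form
\[
\begin{pmatrix}r_1&0\\ \ast&r_2\end{pmatrix},\qquad r_1r_2\ne0.
\]
Evaluating \eqref{eq:expand} at $z^{(1)}$ and $z^{(2)}$ and using \eqref{eq:Ev}, we obtain $E_\omega H^N=RE_{\omega+N\nu}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

\begin{proof}
\emph{The formulas.} The function $g$ has type $\omega_0$ and pole divisor $D_\infty$. The same holds for $\lambda g$, because the zeros of $g$ cancel the poles of $\lambda$ by Lemma~\ref{lem:poles}(a), and $\lambda(p_{\infty,j})=\Phi_{jj}(\infty)\neq0$. With $\Lambda=\diag(\lambda_1,\lambda_2)$ we have $W=E\Lambda^NE^{-1}$. Proposition~\ref{prop:poly}(b), with $h\in\{g,\lambda g\}$ and $\omega\in\{-N\omega_0,0\}$, therefore applies to each of
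\begin{align*}
R&:=E_{-N\omega_0}G^NE^{-1},& RW&=E_{-N\omega_0}(\Lambda G)^NE^{-1},\\
\widehat R&:=EG^NE_{N\omega_0}^{-1},& W\widehat R&=E(\Lambda G)^NE_{N\omega_0}^{-1}.
\end{align*}
All four are polynomials of degree $N$ with invertible lower triangular leading coefficients. Let $C_N$ and $\widehat C_N$ be the inverses of the leading coefficients of $R$ and $\widehat R$. Then $P_N=C_NR$ and $\widehat P_N=\widehat R\widehat C_N$ are monic of degree $N$. Since $P_NW$ and $W\widehat P_N$ are polynomials, \eqref{eq:orth} holds by Cauchy's theorem.

\medskip
\emph{Uniqueness.} The two sets of conditions in \eqref{eq:orth} are linear systems with the same square block matrix $\big(\oint_\Gamma z^{i+j}W(z)\,dz\big)_{i,j=0}^{N-1}$. It suffices to show that its left kernel is trivial. So let $Q$ be a row of polynomials of degree less than $N$ with
\begin{equation}\label{eq:Q}
\oint_\Gamma Q(z)W(z)z^j\,dz=0
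\end{equation}
for $0\le j<N$. For any $j\ge0$, division by the monic polynomial $\widehat P_N$ gives $z^jI_2=\widehat P_NS+T$ with matrix polynomials $S,T$ and $\deg T<N$. As $W\widehat P_N$ is a polynomial, \eqref{eq:Q} follows for all $j\ge0$. The Laurent series of the rational function $QW$ at infinity then has no negative powers, so $QW$ is a polynomial.

Now put $f=Qv_0\in V_{2N}(0)$. The function $\lambda^Nf=(QW)v_0$ is regular at $p_1$ and $p_2$. By Lemma~\ref{lem:poles}(a), $f$ must vanish on the divisor $N(p_1+p_2)$. Hence $f/g^N\in V_0(-N\omega_0)$, and Lemma~\ref{lem:basis} gives first $f=0$ and then $Q=0$.
\end{proof}

\end{document}
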